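\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}

\begin{document}
\title{Harmonic numbers and the absorption time of $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the law of large numbers and the central limit theorem of Kersting and Wakolbinger for the absorption time of a $\Lambda$-coalescent. When the number of blocks is measured by harmonic numbers, its drift is explicit and monotone. The absorption time is then a Riemann sum minus a martingale, and both theorems follow from first and second moment estimates.\\
{\em AMS 2020 subject classification:} 60J90 (primary), 60J27, 60F05 (secondary)\\
{\em Keywords:} coalescents, absorption time, law of large numbers, central limit theorem, harmonic numbers
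\end{abstract}

\section{Introduction and main results}

How quickly do the lineages of a large sample merge into a single one? For the $\Lambda$-coalescents of Pitman \cite{Pi} and Sagitov \cite{Sa}, Kersting and Wakolbinger \cite{KW} answered this question with a law of large numbers and a central limit theorem. In this note we derive both results from one decomposition of a harmonic sum.

Fix a finite measure $\Lambda\neq0$ on $[0,1]$. In the $\Lambda$-coalescent, any given $k\ge2$ out of $b$ present blocks merge at rate
\[ \lambda_{b,k}=\int_{[0,1]}p^{k-2}(1-p)^{b-k}\,\Lambda(dp)\ . \]
We only need the number $N_n(t)$ of blocks at time $t$, starting from $n\ge 2$ blocks. This Markov chain jumps from $b$ to $b-k+1$ at rate $\binom bk\lambda_{b,k}$. Its {\em absorption time} is $\tau_n:=\inf\{t\ge0:N_n(t)=1\}$. Put
\[ \mu:=\int_{[0,1]}\log\frac1{1-p}\,\frac{\Lambda(dp)}{p^2}\ ,\qquad
\sigma^2:=\int_{[0,1]}\Big(\log\frac1{1-p}\Big)^2\,\frac{\Lambda(dp)}{p^2}\ . \]
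An atom of $\Lambda$ at $0$ or $1$ makes $\mu$ infinite, and we read $1/\infty$ as $0$.

\begin{Theo}\label{LLN}
For every $\Lambda$, as $n\to\infty$,
\[ \frac{\tau_n}{\log n}\to\frac1\mu \]
in $L^1$, and in particular in probability.
\end{Theo}

Convergence in probability is Theorem 1 of \cite{KW}. The corresponding statement on expectations goes back to Herriger and M\"ohle \cite{HM}.

For the second result let $\mu<\infty$. The function
\[ f(y):=\int_{[0,1]}\frac{1-(1-p)^{e^y}}{e^y}\,\frac{\Lambda(dp)}{p^2}\ ,\quad y\in\mathbb R\ , \]
is bounded by $\mu$ and decreases to $0$ as $y\to\infty$. Take $\kappa\ge0$ with $f(\kappa)\le\mu/2$ and set
\[ b_n:=\int_\kappa^{\log n}\frac{dy}{\mu-f(y)}\ . \]

\begin{Theo}\label{CLT}
If $\mu<\infty$ and $\sigma^2<\infty$, then as $n\to\infty$
\[ \frac{\tau_n-b_n}{\sqrt{\log n}}\ \stackrel d\to\ N(0,\sigma^2/\mu^3)\ . \]
\end{Theo}

This is Theorem 2 of \cite{KW}. Gnedin, Iksanov and Marynych \cite{GIM} had proved it earlier, with the centering $\log n/\mu$, under an extra condition equivalent to $\int p^{-1}\log\frac1p\,\Lambda(dp)<\infty$. As shown in \cite{KW}, that simpler centering is not always correct. Our proof gives an approximation in $L^2$, so the first two moments converge as well.

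The central objects of this note are the harmonic numbers
\[ h(b):=\sum_{j=1}^{b-1}\frac1j\ ,\quad b\ge1\ , \]
the rates at which $h(N_n)$ decreases,
\[ m_b:=\sum_{k=2}^b\binom bk\lambda_{b,k}\big(h(b)-h(b-k+1)\big)\ ,\quad b\ge2\ , \]
and the time that a descent from $h(n)$ to $h(1)=0$ takes at these speeds,
\begin{equation}\label{an}
a_n:=\sum_{b=2}^n\frac1{(b-1)m_b}\ .
\end{equation}
We shall see that
\begin{equation}\label{drift}
m_b=\int_{[0,1]}\Big(\sum_{j=1}^b\frac{p^j}j-\frac{1-(1-p)^b}b\Big)\frac{\Lambda(dp)}{p^2}\ ,
\end{equation}
where the integrand is extended continuously to $p=0$. The sum is a Taylor polynomial of $\log\frac1{1-p}$, and the other term is the integrand of $f(\log b)$. This explains both $\mu$ and $b_n$.

The next result is a by-product and is not used for the two theorems. It allows $\mu=\infty$.

\begin{Prop}\label{extra}
If $\Lambda(\{0,1\})=0$ and $\sigma^2<\infty$, then $\E[(\tau_n-a_n)^2]=O(a_n)$.
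\end{Prop}

\paragraph{Example.} Let $\Lambda(dp)=(1+\log\frac1p)^{-\gamma}\,dp$ with $0<\gamma<1$. It was conjectured in \cite{KW} that $\tau_n$ is then of order $(\log n)^\gamma$. In \eqref{drift} the terms with $j\ge2$ contribute at most $1$. The rest is the $\Lambda$-integral of $(bp-1+(1-p)^b)/(bp^2)$, which lies in $[0,b/2]$ and differs from $1/p$ by at most $1/(bp^2)$. Splitting at $p=1/b$ we get
\[ m_b=\int_{1/b}^1\frac{\Lambda(dp)}p+O(1)\sim\frac{(\log b)^{1-\gamma}}{1-\gamma}\ ,\qquad
a_n\sim\frac{1-\gamma}\gamma(\log n)^\gamma\ . \]
By Proposition \ref{extra}, $\tau_n/a_n\to1$ in $L^2$, which confirms the conjecture. \qed

\bigskip
We now describe the method. Divide each jump of $h(N_n)$ by the rate $m_b$ of the state from which it starts, and let $R_n$ be the sum of these quotients. The compensator of this sum is time itself, so $R_n-\tau_n$ is the final value of a martingale. At the same time $R_n$ is a Riemann sum for $a_n$. Since $m_b$ is monotone, its error is at most a constant times the largest jump, along every path. It remains to compare the martingale with a centered subordinator, which takes one application of the It\^o isometry.

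The proof in \cite{KW}, see also the survey \cite{KWs}, takes a different route. It starts from a pathwise approximation of $\log N_n$ by the solution of a stochastic differential equation, due to Kersting, Schweinsberg and Wakolbinger \cite[Theorem 10]{KSW}. It extends this approximation across the last merger, proves limit theorems for the passage times of the solution, and treats $\mu=\infty$ by truncation and coupling. None of these steps is needed here.

Several of our ingredients come from earlier work. Bounding $\E[\tau_n]$ by a sum of reciprocal rates of decrease is the idea of Schweinsberg \cite{Schw}, and a logarithmic variant is used in \cite{HM}. Martingales associated with $\log N_n$ were used by Berestycki, Berestycki and Limic \cite{BBL}. Closest to our argument is the work of Diehl and Kersting \cite{DK}, who split functionals of the jump chain into a martingale and a Riemann sum. They use the linear scale, for coalescents without dust and over short times, when the jumps are relatively small. The Poisson construction and the subordinator are Pitman's \cite{Pi}, and coupling with this subordinator is the method of \cite{GIM}. What we add is the harmonic scale with the identity \eqref{drift}, which we have not found in the literature. It makes the Riemann sum work over the whole lifetime of the coalescent.

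Sec.~2 treats decreasing chains with monotone drift, Sec.~3 computes the drift and the jumps of the coalescent, and Sec.~4 completes the proofs.

\section{Estimates for a decreasing Markov chain}

In this section $N_n$ may be any Markov chain started at $n$ and absorbed at $1$ that jumps from $b\ge2$ to $c<b$ at rate $q_{b,c}$, with total rate $q_b>0$. Put $m_b:=\sum_{c<b}q_{b,c}(h(b)-h(c))$ and define $a_n$ by \eqref{an}. Let $n=X_0>X_1>\dots>X_J=1$ be the states visited, and set
\[ \delta_i:=h(X_{i-1})-h(X_i)\ ,\qquad R_n:=\sum_{i=1}^J\frac{\delta_i}{m_{X_{i-1}}}\ . \]

\begin{Prop}\label{chain}
Assume that $m_2\le m_3\le\cdots$. Then
\begin{gather}
0\le a_n-R_n\le\frac1{m_2}\max_i\delta_i\ , \label{riemann}\\
\E[\tau_n]=\E[R_n]\le a_n\ . \label{mean}
\end{gather}
Moreover, for any convergent sequence of numbers $c_b\ge0$,
\begin{equation}\label{occ}
\limsup_{n\to\infty}\frac1{\log n}\,\E\Big[\int_0^{\tau_n}c_{N_n(t)}\,dt\Big]\le\frac1{m_2}\lim_{b\to\infty}c_b\ .
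\end{equation}
\end{Prop}

\begin{proof}
(i) Put $m_1:=m_2$. By monotonicity, the terms of $a_n$ with $X_i<b\le X_{i-1}$ add up to a number between $\delta_i/m_{X_{i-1}}$ and $\delta_i/m_{X_i}$. Hence
\[ 0\le a_n-R_n\le\max_i\delta_i\cdot\sum_{i=1}^J\Big(\frac1{m_{X_i}}-\frac1{m_{X_{i-1}}}\Big)\ , \]
and the sum telescopes to at most $1/m_2$.

(ii) Given that the chain visits $b\ge2$, its holding time there has mean $1/q_b$, and the next jump of $h(N_n)$ has mean size $m_b/q_b$. So each state contributes the same amount to $\E[\tau_n]$ and to $\E[R_n]$. This gives \eqref{mean}.

(iii) Each state is visited at most once. Thus for every $k$ the expectation in \eqref{occ} is at most $\sum_{b=2}^kc_b/q_b+\E[\tau_n]\sup_{b>k}c_b$. Now use $\E[\tau_n]\le a_n\le h(n)/m_2$, and let first $n$ and then $k$ tend to infinity.
\end{proof}

\section{The block counting process on the harmonic scale}

We begin with a single merger. Let $\xi_1,\xi_2,\ldots$ be independent standard exponential variables, and put
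\[ D_b(x):=\#\{i\le b:\xi_i>x\}\ ,\qquad T_b:=\max_{i\le b}\xi_i\ . \]
Throughout, $x>0$ and $p\in(0,1)$ are related by $p=1-e^{-x}$. Out of $b$ blocks, merge those with $\xi_i\le x$, so that the blocks take part independently with probability $p$. This leaves $(D_b(x)+1)\wedge b$ blocks, and $h$ drops by
\[ \Delta_b(x):=h(b)-h\big((D_b(x)+1)\wedge b\big)=\sum_{D_b(x)<j<b}\frac1j\ . \]

As a function of $x$, $D_b$ is a pure death process which moves from $j$ to $j-1$ at rate $j$. At this move the sum $\sum_{D_b(x)<j\le b}1/j$ gains $1/j$. So up to the extinction time $T_b$, its compensator grows at rate $j\cdot j^{-1}=1$ and its predictable quadratic variation at rate $j\cdot j^{-2}=1/j$. Separating the term $j=b$ we obtain the decomposition
\begin{equation}\label{decomp}
\Delta_b(x)=x\wedge T_b+W_b(x)-\frac1b\,I_{\{D_b(x)<b\}}\ ,
\end{equation}
where $W_b$ is a martingale with
\begin{equation}\label{W}
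\E[W_b(x)]=0\ ,\qquad \E[W_b(x)^2]=\E\Big[\int_0^{x\wedge T_b}\frac{ds}{D_b(s)}\Big]\le\E\Big[\frac x{D_b(x)\vee1}\Big]\ .
\end{equation}
The next two propositions are the first and the second moment of \eqref{decomp}.

\begin{Prop}\label{first}
For every $\Lambda$, formula \eqref{drift} holds and $m_b$ increases to $\mu$. If $\mu<\infty$, then
\begin{equation}\label{rb}
m_b=\mu-f(\log b)-r_b\quad\text{with}\quad r_b:=\int_{[0,1]}\sum_{j>b}\frac{p^j}j\,\frac{\Lambda(dp)}{p^2}\ .
\end{equation}
\end{Prop}

\begin{proof}
Substituting $u=1-e^{-s}$ gives
\[ \E[x\wedge T_b]=\int_0^x\big(1-(1-e^{-s})^b\big)\,ds=\int_0^p\frac{1-u^b}{1-u}\,du=\sum_{j=1}^b\frac{p^j}j\ . \]
Taking expectations in \eqref{decomp} we therefore get
\[ \sum_{k=2}^b\binom bkp^k(1-p)^{b-k}\big(h(b)-h(b-k+1)\big)=\sum_{j=1}^b\frac{p^j}j-\frac{1-(1-p)^b}b\ . \]
This is an identity of polynomials in $p$. The left side equals $p^2g_b(p)$ with a polynomial $g_b$ that is nonnegative on $[0,1]$, and $m_b=\int g_b\,d\Lambda$ by definition. This proves \eqref{drift}.

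For $0<p\le1$ the sum on the right increases in $b$ to $\log\frac1{1-p}$. The subtracted term is $p$ times the average of $1,1-p,\ldots,(1-p)^{b-1}$, so it decreases to $0$. Also $g_b(0)=b/2$ increases to $\infty$. Monotone convergence gives $m_b\uparrow\mu$. Finally, \eqref{rb} is \eqref{drift} with the sum written as the logarithmic series minus its tail.
\end{proof}

For the rest of this section let $\Lambda(\{0,1\})=0$, which holds in particular if $\mu<\infty$. Let $\nu$ be the image of $p^{-2}\Lambda(dp)$ under $p\mapsto x$. Let $Q$ be the product of $\nu$ and the law of $(\xi_1,\xi_2,\ldots)$, a measure on the space of marks $z=(x,\xi_1,\xi_2,\ldots)$. We regard $x$ and $\Delta_b$ as functions of $z$, and write $\|\cdot\|_r$ for the norm of $L^r(Q)$. Then
\[ \|\Delta_b\|_1=m_b\ ,\qquad\|x\|_1=\mu\ ,\qquad\|x\|_2^2=\sigma^2\ . \]

\begin{Prop}\label{second}
If $\mu<\infty$, then $\|\Delta_b-x\|_1\to0$ as $b\to\infty$. If in addition $\sigma^2<\infty$, then all $\Delta_b$ belong to $L^2(Q)$ and $\|\Delta_b-x\|_2\to0$.
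\end{Prop}

\begin{proof}
For fixed $x$ we have $D_b(x)/b\to e^{-x}$ a.s. Since $h(b)-\log b$ converges, $\Delta_b\to x$ holds $Q$-a.e. The integrals converge too, because $m_b\to\mu$. So the first claim follows from Scheff\'e's lemma.

Next, \eqref{decomp}, \eqref{W} and $\P(D_b(x)<b)\le bx$ give
\begin{equation}\label{dom}
\frac13\,\E\big[(\Delta_b(x)-x)^2\big]\le\E\big[((x-T_b)^+)^2\big]+\E\Big[\frac x{D_b(x)\vee1}\Big]+\frac xb\le x^2+2x\ .
\end{equation}
The middle expression tends to $0$ for each $x$, since $T_b\to\infty$ and $D_b(x)\to\infty$ a.s. As $x^2+2x$ is $\nu$-integrable, dominated convergence gives the second claim.
\end{proof}

To construct the whole process, let $\Psi$ be a Poisson process of points $(t,z)$, $t>0$, with intensity $dt\,Q(dz)$. At a point $(t,z)$ let $N_n$ move from $b=N_n(t-)$ to $(D_b(x)+1)\wedge b$. Only points with $D_n(x)\le n-2$ can change the state, and they occur at a finite rate. For $k\ge2$ the jump from $b$ to $b-k+1$ has rate $Q(D_b(x)=b-k)=\binom bk\lambda_{b,k}$, as required. If $\mu<\infty$, then
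\[ S(t):=\sum_{(s,z)\in\Psi,\ s\le t}x \]
is a subordinator with mean $\mu t$ and variance $\sigma^2t$.

We use two standard formulas for a predictable integrand $\phi(t,z)$, see \cite[Sec.~II.3]{IW}. If $\phi\ge0$, the compensation formula states that
\begin{equation}\label{comp}
\E\Big[\sum_{\Psi}\phi\Big]=\E\Big[\iint\phi\,dQ\,dt\Big]\ .
\end{equation}
If $\E[\iint(|\phi|+\phi^2)\,dQ\,dt]<\infty$, the It\^o isometry states that
\begin{equation}\label{iso}
\E\Big[\Big(\sum_{\Psi}\phi-\iint\phi\,dQ\,dt\Big)^2\Big]=\E\Big[\iint\phi^2\,dQ\,dt\Big]\ .
\end{equation}
The predictable integrand
\[ \phi_n(t,z):=I_{\{t\le\tau_n\}}\,\frac{\Delta_{N_n(t-)}(z)}{m_{N_n(t-)}} \]
satisfies $\sum_\Psi\phi_n=R_n$ and $\iint\phi_n\,dQ\,dt=\tau_n$.

\section{Proof of the main results}

By Proposition \ref{first} the rates $m_b$ increase, so Proposition \ref{chain} applies to every $\Lambda$-coalescent. When $\mu<\infty$ we write $t_n:=(\log n)/\mu$.

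\begin{proof}[Proof of Theorem \ref{LLN}]
From $1/m_b\to1/\mu$ we get $a_n/\log n\to1/\mu$. For $\mu=\infty$ the claim now follows from $\E[\tau_n]\le a_n$.

Let $\mu<\infty$. The jumps of $h(N_n)$ add up to $h(n)$. Hence by \eqref{comp}, Proposition \ref{second} and \eqref{occ},
\[ \E|h(n)-S(\tau_n)|\le\E\Big[\int_0^{\tau_n}\|\Delta_{N_n(t)}-x\|_1\,dt\Big]=o(\log n)\ . \]
So $S(\tau_n)/\log n\to1$ in probability. For $0<\varepsilon<1$ the law of large numbers gives $S((1-\varepsilon)t_n)/\log n\to1-\varepsilon$. Since $S$ is increasing, $\P(\tau_n\le(1-\varepsilon)t_n)\to0$. Thus $\E[(t_n-\tau_n)^+]=o(\log n)$, and by \eqref{mean}
\[ \E|\tau_n-t_n|\le a_n-t_n+2\,\E[(t_n-\tau_n)^+]=o(\log n)\ . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
Put $Z_n:=S(t_n)/\mu-t_n$. By the classical central limit theorem, $Z_n/\sqrt{\log n}$ converges in distribution to $N(0,\sigma^2/\mu^3)$, which is symmetric. We have
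\[ \tau_n-b_n=-Z_n-(R_n-\tau_n-Z_n)-(a_n-R_n)+(a_n-b_n)\ . \]
It suffices to show that each of the three brackets has second moment $o(\log n)$.

(i) Apply \eqref{iso} to
\[ \phi_n-I_{\{t\le t_n\}}\frac x\mu=I_{\{t\le\tau_n\}}\Big(\frac{\Delta_{N_n(t-)}}{m_{N_n(t-)}}-\frac x\mu\Big)+\big(I_{\{t\le\tau_n\}}-I_{\{t\le t_n\}}\big)\frac x\mu\ . \]
The integrability condition holds because $\E[\tau_n]<\infty$ and $x,\Delta_2,\ldots,\Delta_n\in L^1(Q)\cap L^2(Q)$. We obtain
\[ \E\big[(R_n-\tau_n-Z_n)^2\big]\le2\,\E\Big[\int_0^{\tau_n}\Big\|\frac{\Delta_{N_n(t)}}{m_{N_n(t)}}-\frac x\mu\Big\|_2^2\,dt\Big]+\frac{2\sigma^2}{\mu^2}\,\E|\tau_n-t_n|\ . \]
Since $\|\Delta_b/m_b-x/\mu\|_2\to0$ by Propositions \ref{first} and \ref{second}, the first term is $o(\log n)$ by \eqref{occ}. The second is $o(\log n)$ by Theorem \ref{LLN}.

(ii) For $K>0$ we have $\max_i\delta_i^2\le2K^2+2\sum_i((\delta_i-K)^+)^2$. So \eqref{comp} gives
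\[ \E\big[\max_i\delta_i^2\big]\le2K^2+2\,\E\Big[\int_0^{\tau_n}\|(\Delta_{N_n(t)}-K)^+\|_2^2\,dt\Big]\ . \]
By Proposition \ref{second}, $\|(\Delta_b-K)^+\|_2\to\|(x-K)^+\|_2$ as $b\to\infty$, and this limit tends to $0$ as $K\to\infty$. Hence \eqref{occ} yields $\E[\max_i\delta_i^2]=o(\log n)$. By \eqref{riemann}, $\E[(a_n-R_n)^2]=o(\log n)$.

(iii) We show that $a_n-b_n$ is bounded. The function $G(s):=1/\big(s(\mu-f(\log s))\big)$ is positive and decreasing for $s\ge e^\kappa$. Therefore
\[ b_n=\int_{e^\kappa}^nG(s)\,ds=\sum_{e^\kappa<b\le n}G(b)+O(1)\ . \]
By \eqref{rb} we have $G(b)=1/(b(m_b+r_b))$, so that
\[ 0\le\frac1{(b-1)m_b}-G(b)\le\frac1{m_2\,b(b-1)}+\frac{2r_b}{m_2^2\,b}\ . \]
The right side is summable in $b$. Indeed,
\[ \sum_{b\ge1}\frac1b\sum_{j>b}\frac{p^j}j=\sum_{j\ge2}\frac{h(j)}j\,p^j=\frac12\Big(\log\frac1{1-p}\Big)^2\ , \]
which gives $\sum_br_b/b\le\sigma^2/2$.
\end{proof}

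\begin{proof}[Proof of Proposition \ref{extra}]
Write $D=D_b(x)$ and $B=b-D$. The sum $\Delta_b(x)$ has $(B-1)^+$ terms, each at most $1/(D+1)$. Hence
\[ \E[\Delta_b(x)^2]\le2\,\E\Big[\frac{B(B-1)}{(D+1)(D+2)}\Big]=2\sum_{k=2}^b\binom b{k-2}p^k(1-p)^{b-k}\le2(e^x-1)^2\ . \]
We use this bound for $x\le1$. For $x>1$ we use \eqref{dom}, which holds without any assumption on $\Lambda$. Together they give $\E[\Delta_b(x)^2]\le Cx^2$ with an absolute constant $C$, so $\|\Delta_b\|_2^2\le C\sigma^2$ for all $b$. Now \eqref{iso} applied to $\phi_n$, and \eqref{riemann} combined with \eqref{comp}, yield
\[ \E[(R_n-\tau_n)^2]\le\frac{C\sigma^2}{m_2^2}\,\E[\tau_n]\ ,\qquad
\E[(a_n-R_n)^2]\le\frac1{m_2^2}\,\E\Big[\sum_i\delta_i^2\Big]\le\frac{C\sigma^2}{m_2^2}\,\E[\tau_n]\ . \]
The claim follows from $\E[\tau_n]\le a_n$.
\end{proof}

\end{document}
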